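\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Restricted testing for the maximal function]{A one-page proof of the restricted testing theorem for the Hardy--Littlewood maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Sawyer proved that the two weight inequality for the maximal function is equivalent to the Muckenhoupt condition together with testing on the cubes $P$ that satisfy $\sigma(\Gamma P)\le D\sigma(P)$. We give a self-contained proof of about one page, by an induction on scales in one fixed grid. It covers all $1<p<\infty$ and gives explicit constants. As a complement, we show that the theorem holds for every $D>\Gamma^n$ and fails for every $D<\Gamma^n$.
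\end{abstract}

\maketitle

\section{Introduction}

A \emph{cube} is a set $Q=a+[0,\ell)^n\subset\R^n$. Its side length is $\ell(Q)=\ell$, its volume is $|Q|$, and $tQ$ is the concentric cube of side $t\ell(Q)$. As in \cite{LS}, let $\cP$ be the family of all cubes, in any position, whose side length is an integer power of $2$. For a positive measure $\mu$ put\footnote{This function is lower semicontinuous, because the indicator of $P-\eta(1,\dots,1)$ tends to $\one_P$ pointwise as $\eta\downarrow0$. The same is true if the side lengths are restricted.}
\[
M\mu(x)=\sup_{x\in P\in\cP}\frac{\mu(P)}{|P|}.
\]
Let $\sigma,\omega$ be locally finite positive Borel measures on $\R^n$, let $1<p<\infty$, $p'=p/(p-1)$, and let $\Gamma,D>1$. Call a cube $P$ \emph{doubling} if $\sigma(\Gamma P)\le D\sigma(P)$. Let $N$, $A$ and $T=T_{\Gamma,D}$ be the least constants in $[0,\infty]$ such that
\begin{align*}
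\int M(f\sigma)^p\,d\omega&\le N\int f^p\,d\sigma &&\text{for all } 0\le f\in L^p(\sigma),\\
\Big(\frac{\sigma(P)}{|P|}\Big)^p\omega(P)&\le A\,\sigma(P) &&\text{for all } P\in\cP,\\
\int_P M(\one_P\sigma)^p\,d\omega&\le T\,\sigma(P) &&\text{for all doubling } P\in\cP.
\end{align*}

\begin{theorem}\label{main}
Let $\Gamma>1$, let $b$ be the least power of $2$ with $b\ge2\Gamma$, and let $D=2b^n$. Then, for all $\sigma$ and $\omega$,
\[
\max(A,T)\le N\le 2^p\,p'\,(4b)^{np}\,(2A+DT).
\]
\end{theorem}

For $p=2$, in the notation of \cite{LS}, we have $N=\mathfrak N_{\mathcal M}^2$, $A=A_2$ and $T=\mathfrak T^D_{\mathcal M}(\Gamma)^2$. So Theorem~\ref{main} gives
\[
\mathfrak N_{\mathcal M}(\sigma,\omega)\approx \mathfrak T^D_{\mathcal M}(\Gamma)(\sigma,\omega)+\sqrt{A_2(\sigma,\omega)},
\]
which is the main theorem of Li and Sawyer \cite[Theorem 1]{LS}.

\subsection*{Previous work}
Sawyer \cite{S} characterized the two weight inequality by testing on all cubes. Li and Sawyer \cite{LS}, answering a question of Hyt\"onen, showed that doubling cubes suffice when $A<\infty$. They use Whitney decompositions, random dyadic grids with good and bad cubes, principal cubes, and mollification of the measures. The simplest previous proof that we know is that of Hyt\"onen, Li and Sawyer \cite{HLS}. It streamlines the argument, but still uses Whitney decompositions, random grids, and good and bad cubes. It first treats the testing condition with $\sigma(\Gamma P)$ on the right, and then reaches doubling cubes by an a priori bound and absorption.

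Chen and Lacey \cite{CL} gave a short proof, based on Sawyer's theorem and shifted dyadic grids, of a weaker ``parental'' theorem. There one must test every cube $P$ for which \emph{some} cube $P'\supset P$ with $\ell(P')\ge\Gamma\ell(P)$ has $\sigma(P')\le D\sigma(P)$. As explained in \cite[Section 1]{HLS}, a parental condition controls $\sigma$ on only one side of $P$, so many more cubes are tested. Theorem~\ref{main} implies the parental theorem, since one may take $P'=\Gamma P$.

\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. It uses one fixed grid and none of the tools just listed. It does not quote Sawyer's theorem, a covering theorem, or a maximal theorem. In fact it reproves Sawyer's theorem, since $A$ and $T$ are both at most the unrestricted testing constant.

The difficulty in \cite{LS,HLS} is that the dilate of a subcube of $R$ can spill out of $R$. We avoid it by never seeking a bound in terms of $\sigma(R)$. We prove a bound in terms of $\sigma(2R)$, which leaves enough room for a direct induction. This weaker bound suffices if the averages of $f$ are normalized as $\sigma(2R)^{-1}\int_R f\,d\sigma$.

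Some ingredients are borrowed. The gain of a factor $1/D$ on nondoubling cubes is also the source of the absorption in \cite{LS,HLS}. Step~2 below is the classical level set argument behind Sawyer's theorem and the Carleson embedding theorem; compare \cite{S,J}. Dividing by the measure of a dilated cube is a familiar device in nonhomogeneous analysis \cite{NTV}.

Chen and Lacey \cite[Section 3]{CL} asked about the optimal $D$ in their theorem. They obtained $D=2^{3n}$ for $\Gamma=p=2$, and suspected that $D$ can tend to $1$ as $\Gamma\downarrow1$. An averaged form of our induction, together with an example, identifies the threshold.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $\Gamma>1$.
\begin{enumerate}
\item[(a)] If $D>\Gamma^n$, then $N\le C(n,p,\Gamma,D)\,(A+T_{\Gamma,D})$ for all $\sigma,\omega$.
\item[(b)] If $1<D<\Gamma^n$, there are $\sigma,\omega$ with $A\le1$, $T_{\Gamma,D}=0$ and $N=\infty$.
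\end{enumerate}
\end{theorem}

Both parts also hold for the parental condition of \cite{CL}. We do not decide the case $D=\Gamma^n$. Theorem~\ref{sharp} is proved in Section~\ref{complement} and plays no part in the proof of Theorem~\ref{main}.

\section{Proof of Theorem \ref{main}}\label{proof}

Taking $f=\one_P$ gives $A,T\le N$. For the upper bound we may assume that $K:=2A+DT$ is finite.

Let $\cD$ be the grid of $b$-adic cubes $b^k(j+[0,1)^n)$, where $k\in\Z$ and $j\in\Z^n$. Note that $2Q\in\cP$ for $Q\in\cD$. Each $R\in\cD$ has $b^n$ children $Q$, of side $\ell(R)/b$. For a child $Q$, the cube $2\Gamma Q$ has its center in $R$ and side at most $\ell(R)$. Hence
\begin{equation}\label{room}
2Q\subset 2\Gamma Q\subset 2R .
\end{equation}
Fix a finite family $\cF\subset\cD$ of cubes of positive $\sigma$-measure. For $Q,R\in\cD$ put
\[
g_Q=\frac{\sigma(2Q)}{|2Q|}\,\one_{2Q},\qquad
\Phi(R)=\int\max_{Q\in\cF,\ Q\subset R}g_Q^p\,d\omega,
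\]
where an empty maximum is $0$.

\medskip\noindent
\textbf{Step 1: $\Phi(R)\le K\sigma(2R)$ for every $R\in\cD$.}
We use induction on $\ell(R)$. If $R$ is smaller than all cubes of $\cF$, then $\Phi(R)=0$. Suppose that the bound holds for each child $Q$ of $R$.

If $2Q$ is doubling, we use the testing condition. Every $Q'\subset Q$ has $2Q'\subset 2Q$, so $g_{Q'}\le\one_{2Q}M(\one_{2Q}\sigma)$. By \eqref{room},
\[
\Phi(Q)\le T\sigma(2Q)\le \frac KD\,\sigma(2R).
\]
If $2Q$ is not doubling, the induction hypothesis and \eqref{room} give the same bound:
\[
\Phi(Q)\le K\sigma(2Q)\le\frac KD\,\sigma(2\Gamma Q)\le\frac KD\,\sigma(2R).
\]
There are $b^n=D/2$ children, and $\int g_R^p\,d\omega\le A\sigma(2R)$ by the definition of $A$. Therefore
\[
\Phi(R)\le\int g_R^p\,d\omega+\sum_{Q\text{ child of }R}\Phi(Q)\le\Big(A+\frac K2\Big)\sigma(2R)\le K\sigma(2R).
\]

\medskip\noindent
\textbf{Step 2: level sets.}
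Let $0\le f\in L^p(\sigma)$. For $Q\in\cF$ put $a_Q=\sigma(2Q)^{-1}\int_Qf\,d\sigma$. Given $\lambda>0$, let $R_j$ be the maximal cubes among those $Q\in\cF$ with $a_Q>\lambda$. They are disjoint, and
\[
\lambda\,\sigma(2R_j)<\int_{R_j}f\,d\sigma\le\frac\lambda2\,\sigma(2R_j)+\int_{R_j\cap\{f>\lambda/2\}}f\,d\sigma .
\]
So Step 1 gives
\[
\int\max_{Q\in\cF,\ a_Q>\lambda}g_Q^p\,d\omega\le\sum_j\Phi(R_j)\le K\sum_j\sigma(2R_j)\le\frac{2K}\lambda\int_{\{f>\lambda/2\}}f\,d\sigma .
\]
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. Since $a_Q^p=\int_0^{a_Q}p\lambda^{p-1}\,d\lambda$, we obtain
\[
\int\max_{Q\in\cF}\,(a_Qg_Q)^p\,d\omega\le 2Kp\int f\int_0^{2f}\lambda^{p-2}\,d\lambda\,d\sigma=2^pp'K\int f^p\,d\sigma .
\]
Now $a_Qg_Q=\one_{2Q}\,|2Q|^{-1}\int_Qf\,d\sigma$. Let $\cF$ increase to the family of all cubes of $\cD$ of positive $\sigma$-measure. By monotone convergence,
\begin{equation}\label{grid}
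\int (Gf)^p\,d\omega\le2^pp'K\int f^p\,d\sigma,\qquad\text{where}\quad Gf=\sup_{Q\in\cD}\frac{\one_{2Q}}{|2Q|}\int_Qf\,d\sigma .
\end{equation}

\medskip\noindent
\textbf{Step 3: $M(f\sigma)\le(4b)^n\,Gf$.}
Let $x\in P\in\cP$, and let $\ell$ be the least power of $b$ greater than $\ell(P)$. Then $2\ell(P)\le\ell\le b\,\ell(P)$. The cube $P$ meets at most $2^n$ cubes $Q\in\cD$ of side $\ell$, so one of them satisfies $\int_Pf\,d\sigma\le2^n\int_Qf\,d\sigma$. For this cube, $x\in P\subset2Q$ and $|2Q|\le(2b)^n|P|$. Thus $|P|^{-1}\int_Pf\,d\sigma\le(4b)^nGf(x)$.

\medskip
Step 3 and \eqref{grid} prove the theorem. \qed

\begin{remark}
The two supplementary statements of \cite{LS} also follow.

First, if $\int_PM(\one_P\sigma)^p\,d\omega\le T'\sigma(\Gamma P)$ for all $P\in\cP$, then $T\le DT'$. Hence $N\lesssim A+T'$, which gives \cite[Theorem 2]{LS}.

Second, the proof works for any translate of $\cD$, and it tests only cubes $2Q$ with $Q$ in that grid. Only countably many hyperplanes $\{x_i=c\}$ have positive $(\sigma+\omega)$-measure. So for almost every translate, all the cubes $2Q$ and $2\Gamma Q$ have $(\sigma+\omega)$-null boundary. It therefore suffices to test the doubling cubes $P$ for which $\partial P$ and $\partial(\Gamma P)$ are null, which gives \cite[Remark 1]{LS}. In particular, $N\approx A+T$ also holds if cubes are taken open or closed, since this changes $M$ and $A$ only by bounded factors.
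\end{remark}

\section{Complement: the threshold for $D$}\label{complement}

\begin{proof}[Proof of Theorem \ref{sharp}\,(a)]
We repeat Step 1, but average over translates instead of counting children. Assume $A,T<\infty$. Choose a power of two $\delta<1/2$ so small that
\[
\delta\Gamma\le1\qquad\text{and}\qquad\theta:=\frac{\Gamma^n}{D(1-2\delta)^n}<1 .
\]
Put $B=3^n(4/\delta^2)^{np}$ and $K=DT+BA/(1-\theta)$. Fix $\varepsilon>0$ and let
\[
m_r(x)=\sup\big\{\sigma(P)/|P|:\ x\in P\in\cP,\ \varepsilon\le\ell(P)\le r\big\}.
\]
For a cube $S$ of any side length, let $S^r$ be the concentric cube of side $\ell(S)+2r$. It contains every cube of side at most $r$ that meets $S$. We claim that
\begin{equation}\label{claim}
\int_Sm_r^p\,d\omega\le K\sigma(S^r)\qquad\text{for all cubes $S$ and all }r\in2^{\Z}.
\end{equation}
For $r<\varepsilon$ we have $m_r=0$. So by induction it suffices to prove \eqref{claim} for $r$, assuming it for $t=\delta^2r$.

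Let $P_z\in\cP$ have center $z$ and side $\delta r$, and let $S_z=(1-2\delta)P_z$, so that $(S_z)^t=P_z$. If $P_z$ is doubling, apply the testing condition, noting that $m_t\le M(\one_{P_z}\sigma)$ on $S_z$. If it is not, apply the induction hypothesis to $S_z$. In both cases $\int_{S_z}m_t^p\,d\omega\le(K/D)\sigma(\Gamma P_z)$. If $S_z$ meets $S$, then $\Gamma P_z\subset S^r$. Hence, for every $z$,
\[
\int_{S\cap S_z}m_t^p\,d\omega\le\frac KD\,\sigma(S^r\cap\Gamma P_z).
\]
Integrating over $z\in\R^n$ and dividing by $|S_z|$ gives
\begin{equation}\label{small}
\int_Sm_t^p\,d\omega\le\theta K\sigma(S^r).
\end{equation}

For the scales between $t$ and $r$, tile $\R^n$ by cubes $J$ of side $r$. On $S\cap J$ we have $m_r^p\le m_t^p+t^{-np}\sigma(3J\cap S^r)^p$. Since $\sigma(4J)^{p-1}\omega(4J)\le A(4r)^{np}$,
\[
\sum_Jt^{-np}\sigma(3J\cap S^r)^p\,\omega(J)\le A\Big(\frac{4r}t\Big)^{np}\sum_J\sigma(3J\cap S^r)=BA\,\sigma(S^r).
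\]
Together with \eqref{small} and $\theta K+BA\le K$, this proves \eqref{claim}.

Now take $S=P\in\cP$ and $r=\ell(P)$, and let $\varepsilon\downarrow0$. Cubes larger than $P$ can be ignored in computing $M(\one_P\sigma)$ on $P$. So monotone convergence gives $\int_PM(\one_P\sigma)^p\,d\omega\le K\sigma(3P)$. Thus $T_{3,D'}\le D'K$ for every $D'$, and Theorem~\ref{main} with $\Gamma=3$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,(b)]
We use a singular doubling measure of the type constructed by Kahane \cite{K}. Let $h$ be the $1$-periodic function equal to $1,-1,-1,1$ on the four quarters of $[0,1)$. For $0<a<1$ and $k\ge0$ put
\[
w_k(x)=\prod_{j=0}^{k-1}\big(1+a\,h(4^jx)\big).
\]
Let $\cI_k$ be the family of intervals $4^{-k}[i,i+1)$, $i\in\Z$. On each $I\in\cI_k$ the function $w_k$ is constant, and $\int_Iw_{k+1}=\int_Iw_k\le2^{-k}$. So the primitives $\int_0^xw_k$ converge uniformly. Their limit defines a $1$-periodic measure $\mu$ with $\mu(I)=\int_Iw_k$ for $I\in\cI_k$.

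The function $h(4^jx)$ jumps only at odd multiples of $4^{-j-1}$, so no two factors of $w_k$ jump at the same point. Hence the masses of adjacent intervals of $\cI_k$ differ by a factor of at most $\kappa=(1+a)/(1-a)$. By periodicity this also holds for $k<0$.

Let $L>2$, and let $I\subset J$ be intervals with $|J|=\Gamma|I|$. Choose $k\in\Z$ with $u:=4^k|I|\in[L,4L)$. Then $I$ meets at most $u+2$ intervals of $\cI_k$. The interval $J$ contains at least $\Gamma u-2$ of them and meets at most $4\Gamma L+2$. Therefore
\[
\frac{\mu(J)}{\mu(I)}\ge\kappa^{-4\Gamma L-2}\,\frac{\Gamma L-2}{L+2}>\frac D{\Gamma^{n-1}},
\]
if we fix first $L$ large and then $a$ small. Let $\sigma$ be the product of $\mu$ with Lebesgue measure on $\R^{n-1}$. Then $\sigma(P')>D\sigma(P)$ whenever $P'\supset P$ are cubes with $\ell(P')\ge\Gamma\ell(P)$. So no cube is doubling, even in the parental sense, and $T=0$.

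Every $P\in\cP$ with $\ell(P)\ge1$ has $\sigma(P)=|P|$. Hence $M\sigma\ge1$, and $M\sigma=M(\one_{3U}\sigma)$ on $U=[0,1)^n$. By the weak $(1,1)$ inequality and periodicity, $M\sigma<\infty$ almost everywhere. Make the standard choice $d\omega=(M\sigma)^{1-p}\,dx$. Since $M\sigma\ge\sigma(P)/|P|$ on $P$, we have $A\le1$. On the other hand,
\[
\int M(\one_{3U}\sigma)^p\,d\omega\ge\int_UM\sigma\,dx\ge\int_0^1\sup_kw_k\,dx .
\]
The functions $h(4^jx)$ are independent symmetric signs on $[0,1)$. By the law of large numbers, $k^{-1}\log w_k\to\frac12\log(1-a^2)<0$, and so $w_k\to0$, almost everywhere. But $\int_0^1w_k=1$ for all $k$. By dominated convergence, $\sup_kw_k$ cannot be integrable. Thus $N=\infty$.
\end{proof}

\end{document}
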